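\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The Winner Rarely Takes It All \\
(Preferential attachment with arbitrary bounded fitness)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bianconi--Barab\'asi tree, a positive fraction of the total degree may
condense on vertices of almost maximal fitness. Dereich, Mailler and
M\"orters \cite{DMM} proved that no single vertex carries a positive part of
this condensate if the fitness law has a regularly varying tail, and asked
whether other bounded laws behave differently. We prove that they do not. For
every bounded fitness law without an atom at its supremum, the ratios of the
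largest degrees converge to an explicit limit, and the share of the largest
degree tends to zero in probability. The almost sure behavior, however, is not
universal. For tails of the form $\exp(-cx^{-\rho})$ there is a phase
transition at $\rho=1$: the largest share tends to zero almost surely if
$\rho<1$, whereas for $\rho\geq1$ a single vertex holds almost the whole
condensate at arbitrarily large times. \\
\textit{keywords}: preferential attachment with fitness, condensation, Yule
processes
\end{abstract}

\section{Introduction}

In many growing networks, a newcomer of high quality can overtake older
competitors. Bianconi and Barab\'asi \cite{BB} proposed a simple model of this
effect. Vertices arrive one at a time and carry i.i.d.\ fitnesses with law
$\mu$. Each new vertex is linked to one old vertex, chosen with probability
proportional to the product of its fitness and its degree. Throughout this
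work, $\mu$ is a law on $(0,1)$ whose support contains $1$. Up to scaling, this
is any bounded law on $(0,\infty)$ without an atom at its supremum.

If $\int(1-x)^{-1}\mu(dx)<2$, a fraction $\omega>0$ of the total degree
escapes to vertices whose fitness tends to $1$. This condensation was predicted
in \cite{BB} and proved by Borgs, Chayes, Daskalakis and Roch \cite{BCDR}; see
also Dereich and Ortgiese \cite{DO}. Bianconi and Barab\'asi further predicted
that one vertex acquires a positive fraction of all links, or in short that the
winner takes it all. Borgs \textit{et al.} asked how the links are actually
distributed among the fittest vertices.

Dereich, Mailler and M\"orters \cite{DMM} studied this question in the wider
class of reinforced branching processes. Assuming that $\mu((1-x,1))$ is
regularly varying as $x\downarrow0$, they found a Poisson limit for the largest
degrees, and deduced that the share of the largest one tends to zero in
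probability. They left open whether the winner takes it all for thinner tails,
or for any bounded fitness law at all (see \cite[Section 8]{DMM}). Mailler,
M\"orters and Senkevich \cite{MMS} extended the Poisson limit to a class of
smooth laws in the Gumbel domain of attraction. They require purely exponential
growth of the continuous-time embedding, which fails when there is
condensation. Macroscopic degrees do occur under a different attachment rule,
see Freeman and Jordan \cite{FJ}.

In this work we answer the question of \cite{DMM}, for all reinforced branching
processes and with no regularity assumption on $\mu$. Let
$Z_{(1)}\geq Z_{(2)}\geq\dots$ be the ranked degrees, and let
$\Gamma_1<\Gamma_2<\dots$ be the points of a unit rate Poisson process. We
shall prove that $(Z_{(i)}/Z_{(1)})_{i\geq1}$ converges in distribution to
$((\Gamma_1/\Gamma_i)^{1/\lambda})_{i\geq1}$, where $\lambda\geq1$ is an
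explicit constant. In the condensation phase $\lambda=1$, so the limit does not
depend on $\mu$; for instance, $Z_{(2)}/Z_{(1)}$ is asymptotically uniform on
$[0,1]$. It follows that the share of the largest degree always tends to zero
in probability.

We then show that this convergence need not be almost sure. Suppose that there
is condensation and that $\mu((1-x,1))\sim c_1\exp(-c_2x^{-\rho})$. In the
subcritical case $\rho<1$, the largest share tends to zero almost surely. In
the critical and supercritical cases $\rho\geq1$, its upper limit is almost
surely $\omega$, so that the winner does take it all at exceptional times.

Our starting point is Businger's analysis of the Shark Random Swim
\cite{Businger}, which builds on K\"ursten \cite{Kursten}. There, a process
with memory is split into clusters that carry i.i.d.\ spins and grow as
independent Yule processes from their birth times. In the critical case of
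\cite{Businger}, the $i$-th cluster has weight of order $1/i$, and no cluster
matters individually because the harmonic series diverges. Here the spin is the
fitness, and condensation puts the system in a similar critical situation. The
difficulty is that the spins now affect the birth times, so that no
deterministic scale for the largest cluster is available. We avoid computing a
scale. Instead, we move one cluster to another place in the order of birth,
which preserves the law of the system, and control the effect on the other
clusters. This step is inspired by the Mecke formula for Poisson processes
\cite{LP}.

Section 2 describes the connection to Yule processes and collects some facts
about them. Section 3 treats the largest degrees for arbitrary $\mu$. Section 4
is devoted to the almost sure behavior for stretched exponential tails.

\section{Connection to Yule processes with mutation}

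We use the continuous-time model of \cite{DMM}, with time multiplied by a
constant. Fix $\beta,\gamma\in(0,1]$ with $\beta+\gamma\geq1$. A population is
divided into families, each of which starts with one member and has a fitness
sampled from $\mu$. In a family with fitness $F$ and $z$ members, events occur
at rate $Fz/\gamma$. At each event, independently of everything else, the
family gains a member with probability $\gamma$ and founds a new family with
probability $\beta$, in such a way that at least one of the two happens.

For $\beta=\gamma=1$, the families are the vertices of the Bianconi--Barab\'asi
tree and their sizes are the degrees, the root being given one extra unit. For
$\beta+\gamma=1$, we obtain the Yule process with mutation used in
\cite{Businger}, except that the birth rate now depends on the type. Set
\[
\theta=\frac{\beta}{\beta+\gamma},\qquad \kappa=\frac\beta\gamma,\qquad
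I=\int\frac{\mu(dx)}{1-x},\qquad \omega=1-\theta I .
\]
We speak of \emph{condensation} if $\omega>0$, and then put $\lambda=1$.
Otherwise, let $\lambda\geq1$ be the solution of
$\theta\int\lambda(\lambda-x)^{-1}\mu(dx)=1$.

The \emph{life} of a family is the triple $(F,Y,H)$, where $Y(s)$ is its size
at age $s$ and $H(s)$ is the number of families it has founded by that age. We
put $Y(s)=H(s)=0$ for $s<0$. Given $F$, the process $Y$ is a Yule process with
rate $F$. The whole system is a function of an i.i.d.\ sequence of lives
$U=(F_n,Y_n,H_n)_{n\geq1}$. Namely, the birth times are $\tau_1=0$ and
\[
\tau_{n+1}=\inf\Big\{s:\sum_{i\leq n}H_i(s-\tau_i)\geq n\Big\},
\]
and the $n$-th family has size $Z_n(t)=Y_n(t-\tau_n)$ at time $t$. We write
$N(t)=\sum_nZ_n(t)$ for the population size. The number of families is
\begin{equation}\label{M}
M(t)=\#\{n:\tau_n\leq t\}=1+\sum_iH_i(t-\tau_i).
\end{equation}
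Let $\mathcal G_n$ be generated by the first $n$ lives. Note that $\tau_n$ is
$\mathcal G_{n-1}$-measurable, and hence independent of the $n$-th life.

\subsection{Results on the families and their birth times}

The following is Theorem 2.1 of \cite{DMM}. It requires no regularity of $\mu$,
and it is the only result about the model that we take from the literature.

\begin{lemma}[Dereich, Mailler and M\"orters]\label{DMMlemma}
Almost surely, the measure $N(t)^{-1}\sum_nZ_n(t)\delta_{F_n}$ converges weakly
to a deterministic law with mean $\lambda(1-\theta)$. If $\omega>0$, this law
gives mass $\omega$ to the point $1$.
\end{lemma}

\begin{lemma}\label{birth}
Almost surely, $M(t)\sim\theta N(t)$, $\log M(t)\sim\lambda t$, and
$M(t+s)/M(t)\to e^{\lambda s}$ locally uniformly in $s$. Consequently
$\lambda\tau_n\sim\log n$, and for every $K>1$,
\[
\tau_{n'}-\tau_n=\lambda^{-1}\log(n'/n)+o(1)
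\quad\text{uniformly in } n/K\leq n'\leq Kn .
\]
\end{lemma}

\begin{proof}
The first claim is the law of large numbers for the outcomes of the events. The
counting process $M-1$ is a unit rate Poisson process evaluated at its
compensator $\Lambda(t)=\kappa\int_0^t\sum_nF_nZ_n(s)\,ds$, so
$M\sim\Lambda$. By Lemma \ref{DMMlemma} we have
$\Lambda'\sim\kappa\lambda(1-\theta)N\sim\lambda\Lambda$. The remaining claims
follow by integrating $\Lambda'/\Lambda$ and inverting $M$.
\end{proof}

The limit $\xi_n=\lim_{s\to\infty}e^{-F_ns}Y_n(s)$ is standard exponential and
independent of $F_n$. We shall approximate $Z_n(t)$ by
\[
z_n(t)=\xi_ne^{F_n(t-\tau_n)},\qquad t\in\mathbb R .
\]

\begin{lemma}\label{yule}
For every $\eta>0$ there are i.i.d.\ random variables $\Theta_n$ such that, for
all $s\in\mathbb R$,
\[
|Y_n(s)-\xi_ne^{F_ns}|+|H_n(s)-\kappa\xi_ne^{F_ns}|
\leq\eta\,\xi_ne^{F_ns}+\Theta_n ,
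\]
and such that $\xi_n+\Theta_n\leq e^{o(\tau_n)}$ almost surely.
\end{lemma}

\begin{proof}
By Kendall's representation \cite{Kendall}, we have
$Y(s)=1+P(\xi(e^{Fs}-1))$ for $s\geq0$, where $P$ is a unit rate Poisson
process independent of $(F,\xi)$. For $\eta'>0$, the variable
$\sup_x(|P(x)-x|-\eta'x)$ has an exponential tail. So does
$\sup_s(|H(s)-\kappa Y(s)|-\eta'Y(s))$, because along the successive events
$\pm(H-\kappa Y)-\eta'Y$ are random walks with bounded steps and negative
drift. Hence $\Theta_n$ can be chosen with finite moments of all orders. We
conclude by the Borel--Cantelli lemma and Lemma \ref{birth}.
\end{proof}

Let $Z_{(1)}(t)\geq Z_{(2)}(t)\geq\dots$ be the ranked family sizes.

\begin{lemma}\label{large}
Almost surely, $\log Z_{(k)}(t)\sim t$ for every $k$. Moreover, if $n=n(t)$ is
such that $\tau_n\leq2t$ and $\max(Z_n(t),z_n(t))\geq e^{t-o(t)}$, then
\[
n\to\infty,\qquad F_n\to1,\qquad\tau_n=o(t),\qquad Z_n(t)\sim z_n(t).
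\]
\end{lemma}

\begin{proof}
By Lemma \ref{yule}, uniformly over $\tau_n\leq2t$, we have
$|Z_n(t)-z_n(t)|\leq\eta z_n(t)+e^{o(t)}$ and
$z_n(t)\leq e^{F_n(t-\tau_n)+o(t)}$. It remains to note that a fixed family
grows at rate $F_n<1$, and that $\limsup_nF_n=1$.
\end{proof}

\section{Asymptotic behavior of the largest families}

In this section $\mu$, $\beta$ and $\gamma$ are arbitrary. We observe the
system at a time $\sigma$, where either $\sigma=t$ or
$\sigma=\tau_{\lfloor t\rfloor}$, and let $t\to\infty$. The second choice
covers the tree with a given number of vertices. We abbreviate
$Z_n=Z_n(\sigma)$ and $Z_{(i)}=Z_{(i)}(\sigma)$.

\begin{theorem}\label{main}
For every $k\geq1$ we have the convergence in distribution
\[
\Big(\frac{Z_{(i)}}{Z_{(1)}}\Big)_{1\leq i\leq k+1}\longrightarrow
\bigg(\Big(\frac{\Gamma_1}{\Gamma_i}\Big)^{1/\lambda}\bigg)_{1\leq i\leq k+1}.
\]
In particular, $Z_{(1)}/N(\sigma)\to0$ in probability.
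\end{theorem}

The second claim follows from the first, since $\lambda\geq1$ and
$\Gamma_i\sim i$ give $\sum_i(\Gamma_1/\Gamma_i)^{1/\lambda}=\infty$ almost
surely. From now on $k$ is fixed. We call the $k$ largest families the
\emph{leaders}, ties being broken by order of birth.

\subsection{Moving one family}

Let $U^{n\to n'}$ be the sequence obtained from $U$ by taking out the $n$-th
life and reinserting it at place $n'$. It has the same law as $U$, and every
other life moves by at most one place.

\begin{lemma}\label{count}
Let $c>0$. For each $t$, let $A_n$, $n\geq1$, be events of which at most $k$
occur simultaneously, and let $g_n\geq0$ be measurable functions of $U$.
Suppose that almost surely, for all large $t$,
\begin{equation}\label{hyp}
\sum_{n'}g_{n'}(U^{n\to n'})\geq cn\quad\text{whenever $A_n$ occurs.}
\end{equation}
Then $c\sum_n\P(A_n)\leq\E\sum_ng_n(U)+o(1)$.
\end{lemma}

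\begin{proof}
Intersect $A_n$ with the event that the inequality in (\ref{hyp}) holds. By
bounded convergence, this changes $\sum_n\P(A_n)$ by $o(1)$. Let $u$ be a copy
of $U$, let $v$ be an independent life, and let $u^n$ be $u$ with $v$ inserted
at place $n$. Each $u^n$ has the law of $U$, and $(u^n)^{n\to n'}=u^{n'}$. Put
$G=\sum_{n'}g_{n'}(u^{n'})$. If $u^n\in A_n$, then $n\leq G/c$. Hence
$\#\{n:u^n\in A_n\}\leq G/c$, and we take expectations.
\end{proof}

To verify (\ref{hyp}), we must compare the systems built from $U$ and
$U^{n\to n'}$. In both, we label the lives by their places in $U$. The two
systems coincide before time $s_0=\tau_{\min(n,n')}$. In the next lemma they
may be taken in either order. We write $b_i$ and $\tilde b_i$ for the birth
times of life $i$ in the first and in the second system.

\begin{lemma}\label{compare}
Let $\Delta>0$ and $T\leq\infty$, and let $\mathcal A$ be a set of labels
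containing $n$. Put $B_i(s)=H_i(s+\Delta-\tilde b_i)-H_i(s-b_i)$, and suppose
that
\[
\sum_{i\in\mathcal A}B_i(s)\geq1\quad\text{for all }s_0\leq s\leq T .
\]
Then $\tilde b_i\leq b_i+\Delta$ for all $i\neq n$ with $b_i\leq T$. Likewise,
if the $j$-th birth in the first system occurs at a time $s\leq T$, then the
$j$-th birth in the second system occurs by time $s+\Delta$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $s\leq T$ be the time of the $j$-th birth in the
first system; we may assume $s\geq s_0$. For $i\notin\mathcal A$ we have
$B_i(s)\geq0$. This follows from the induction hypothesis if $b_i<s$, and from
$H_i(s-b_i)=0$ otherwise. Thus $\sum_iB_i(s)\geq1$, and by (\ref{M}) the second
system has at least $j+1$ families at time $s+\Delta$. Finally, a life
$i\neq n$ at place $j$ in the first system has place at most $j+1$ in the
second.
\end{proof}

A large family may influence all later birth times. We now show that this
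influence is small when the family is accompanied by enough families of no
larger fitness. For $L>1$, call $i\neq n$ a \emph{companion} of $n$ if
$F_i\leq F_n$ and $Z_i\geq Z_n/L$. Let $S_n^L$ be the total size of the
companions of $n$.

Let $\sigma'$ be the observation time of the system $U^{n\to n'}$. We denote by
$Z_i'$ the size of life $i$ in that system at time $\sigma'$, multiplied by
$e^{\sigma-\sigma'}$. This common factor does not affect ratios. We write
$x\lesssim y$ for $x\leq(1+o(1))y+o(Z_{(k+1)})$.

\begin{proposition}\label{move}
Fix $K,L>1$. Almost surely, the following holds as $t\to\infty$, uniformly over
all leaders $n$, all $n'\in[n/K,Kn]$ and all $i\neq n$. With
$r=(n'/n)^{1/\lambda}$ and $q=Z_n/S_n^L\in(0,\infty]$, we have
$Z_n'\sim Z_n/r$ and
\begin{align*}
Z_i/\min(r,1+q)&\lesssim Z_i'\lesssim Z_i &&\text{if } n'\geq n,\\
Z_i&\lesssim Z_i'\lesssim\min(1/r,1+q/r)\,Z_i &&\text{if } n'\leq n .
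\end{align*}
\end{proposition}

\begin{proof}
It suffices to argue along a sequence of triples $(t,n,n')$ on which $r$
converges, $q$ converges in $[0,\infty]$, and $n'-n$ has constant sign. Lemma
\ref{large} applies to $n$ and to its companions. In particular
$s_0=\tau_n+O(1)\to\infty$, and life $1$ is born at time $0$ in both systems.
For every fixed $\Delta>0$, we thus have in Lemma \ref{compare}
\begin{equation}\label{one}
B_1(s)\sim\kappa\xi_1(e^{F_1\Delta}-1)e^{F_1s}
\quad\text{uniformly in } s\geq s_0 .
\end{equation}
Let $b_i'$ be the birth time of life $i$ in $U^{n\to n'}$.

\emph{Early births.} Define $T_1$ by $z_n(T_1)=e^{F_1T_1/2}$. Since
$F_n>F_1/2$, we have $z_n(s)\leq e^{F_1s/2}$ exactly when $s\leq T_1$. Since
$\xi_n\leq e^{o(\tau_n)}$, we have $T_1-\tau_n\to\infty$. Life $n$ is not born
before $s_0$ in either system, so Lemma \ref{yule} gives
\begin{equation}\label{early}
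-B_n(s)\leq H_n(s-s_0)=O(e^{F_1s/2})\quad\text{for } s_0\leq s\leq T_1 .
\end{equation}
By (\ref{one}) and (\ref{early}), Lemma \ref{compare} applies in both orders
with $\mathcal A=\{1,n\}$, $T=T_1$ and any fixed $\Delta>0$. In particular, the
times of the $n'$-th birth in the two systems differ by $o(1)$. By Lemma
\ref{birth},
\begin{equation}\label{shift}
b_n'=\tau_n+\log r+o(1).
\end{equation}
We also get $b_i'=\tau_i+o(1)$ for all $i\neq n$ with $\tau_i+1\leq T_1$. This
includes every companion $i$. Indeed, $z_i/z_n$ is nonincreasing, so
$z_n(\tau_i+1)\leq2Lz_i(\tau_i+1)\leq e^{o(\tau_i)}$, and $\tau_i\to\infty$.

\emph{A bound for all births.} If $\tilde b_n\leq b_n+\Delta$, then
$B_n\geq0$, and Lemma \ref{compare} applies with $\mathcal A=\{1,n\}$ and
$T=\infty$. We use this in both orders together with (\ref{shift}). It shows
that all differences $b_i'-\tau_i$, as well as $\sigma'-\sigma$, lie between
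$0$ and $\log r$, up to an error $o(1)$.

\emph{A bound using the companions.} Take as first system the one in which life
$n$ has the earlier place, and put $m=\max(1,1/r)$. We claim that
\begin{equation}\label{lag}
\tilde b_i-b_i\leq\log(1+mq)+o(1)\quad\text{for } i\neq n,\ \tau_i\leq\sigma .
\end{equation}
If $q\to\infty$, this follows from the previous step. Otherwise, fix $\Delta$
with $e^\Delta-1>\lim mq$. Let $T=\sigma+1$, and let $\mathcal A$ consist of
$1$, $n$ and the companions of $n$. For a companion we have $B_i\geq0$ by the
first step. So the hypothesis of Lemma \ref{compare} holds for $s\leq T_1$, by
(\ref{one}) and (\ref{early}).

For $T_1\leq s\leq T$ and every companion $i$, monotonicity of $z_i/z_n$ and
$F_i,F_n\to1$ give
\[
z_i(s)\geq(1-o(1))\frac{Z_i}{Z_n}z_n(s)\geq\frac{e^{F_1s/2}}{2L}.
\]
As $\tau_i,\tau_n\leq s$, the additive errors in Lemma \ref{yule} are
negligible, and
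\[
B_i(s)=\kappa(e^\Delta-1+o(1))z_i(s),\qquad
B_n(s)\geq-\kappa(m+o(1))z_n(s).
\]
The companions together contribute at least
$\kappa(e^\Delta-1-o(1))z_n(s)/q$, which exceeds $-B_n(s)$. Since
$B_1(s)\geq1$, Lemma \ref{compare} yields (\ref{lag}).

\emph{Sizes.} All time shifts are bounded, so lives with $\tau_i>2\sigma$ have
size zero in both systems. Consider the others. If
$z_i(\sigma)\leq Z_{(k+1)}/\sigma$, then $Z_i$ and $Z_i'$ are $o(Z_{(k+1)})$ by
Lemma \ref{yule}. Otherwise $F_i\to1$ and $\tau_i=o(\sigma)$ by Lemma
\ref{large}, and Lemma \ref{yule} gives $Z_i'\sim e^{\tau_i-b_i'}Z_i$. The
statement now follows from the bounds on $b_i'-\tau_i$.
\end{proof}

\subsection{The leaders and their companions}

We first bound the gaps between the leaders. This does not use the companions.

\begin{lemma}\label{tight}
For every $z>1$ we have
$\limsup_{t\to\infty}\E\,\#\{n:Z_n\geq zZ_{(k+1)}>0\}\leq kz^{-\lambda}$.
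\end{lemma}

\begin{proof}
Let $A_n=\{Z_n\geq zZ_{(k+1)}>0\}$, and let $g_n$ be the indicator of
$\{Z_n>Z_{(k+1)}\}$, so that $\sum_ng_n\leq k$. Fix $1<z'<z$ and
$K>2z^\lambda$. Suppose that $A_n$ occurs and that
$n/K\leq n'\leq(z')^\lambda n$, so that $r\leq z'$. By Proposition \ref{move},
every life $i$ that was not a leader satisfies
\[
Z_i'\leq(1+o(1))\max(1,1/r)Z_{(k+1)},
\quad\text{whereas}\quad Z_n'\geq(1-o(1))\frac zrZ_{(k+1)} .
\]
Thus $g_{n'}(U^{n\to n'})=1$ for large $t$. Lemma \ref{count} applies with
$c=(z')^\lambda-2/K$, and we let $K\to\infty$ and $z'\uparrow z$.
\end{proof}

Next we show that the companions of a leader outweigh it. Here the divergence
of the harmonic series is used.

\begin{lemma}\label{companions}
For every $A>0$,
\[
\lim_{L\to\infty}\limsup_{t\to\infty}
\P\big(S_n^L\leq AZ_n\text{ for some leader }n\big)=0 .
\]
\end{lemma}

\begin{proof}
Fix $y>1$ and an integer $K\geq2$. Put $L=3yK^2$ and $A'=1+4y(1+A)$. Let $A_n$
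be the event that $n$ is a leader, $S_n^L\leq AZ_n$ and
$Z_{(1)}\leq yZ_{(k+1)}$.

Call a family \emph{big} if its size is at least $1/(2yK)$ times the largest
size. Put $g_n=Z_n/Z_{(1)}$ if family $n$ is big and the big families with
fitness at most $F_n$ have total size at most $A'Z_{(1)}$. Put $g_n=0$
otherwise. By considering a family of maximal fitness among those with $g_n>0$,
we see that $\sum_ng_n\leq A'$.

Suppose that $A_n$ occurs and that $n\leq n'\leq Kn$, so that
$1\leq r\leq n'/n$. We use Proposition \ref{move} three times, for large $t$.
First, $Z_{(1)}'\leq(1+o(1))yZ_n$, and therefore
\[
Z_n'/Z_{(1)}'\geq n/(2yn').
\]
In particular, life $n$ is big after the move. Second, a life $i\neq n$ that is
big after the move has $Z_i'\geq(1-o(1))Z_n/(2yK^2)$. Hence $Z_i\geq Z_n/L$ and
$Z_i'\leq2Z_i$. So the big families with fitness at most $F_n$ have total size
at most $Z_n'+2S_n^L$ after the move. Third, some life $i\neq n$ has
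$Z_i\geq Z_{(k+1)}\geq Z_n/y$. As $q\geq1/A$, this gives
\[
Z_{(1)}'\geq\frac{Z_n}{2y(1+q)}\geq\frac{S_n^L}{2y(1+A)} .
\]
Thus $Z_n'+2S_n^L\leq A'Z_{(1)}'$, and $g_{n'}(U^{n\to n'})\geq n/(2yn')$.

Summing over $n'$, we obtain (\ref{hyp}) with $c=(\log K)/(2y)$. By Lemmas
\ref{count} and \ref{tight}, the upper limit in the statement is at most
$2yA'/\log K+ky^{-\lambda}$ for this $L$, and hence for all larger $L$. We let
$K\to\infty$ and then $y\to\infty$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{main}]
For each $n$, rank the families other than $n$. Let $V_n\in\mathbb R^{k-1}$
list the logarithms of the ratios of the first $k-1$ of their sizes to the
$k$-th. If $n$ is a leader, this $k$-th size is $Z_{(k+1)}$. Choose a leader
$n$ uniformly at random. By Lemma \ref{tight}, the pair $(Z_n/Z_{(k+1)},V_n)$
is tight, and every subsequential limit $(R,V)$ satisfies
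\begin{equation}\label{upper}
\P(R\geq z)\leq z^{-\lambda},\qquad z>1 .
\end{equation}
We claim that for all $z>1$ and all Borel sets $D$,
\begin{equation}\label{lower}
\P(R\geq z,\,V\in D)\geq z^{-\lambda}\,\P(V\in D).
\end{equation}

By inner regularity we may take $D$ compact. Let $D^\eta$ be its open
$\eta$-neighborhood for the maximum norm. Fix $\eta>0$, $z'>z$ and
$K>2(z')^\lambda$, and choose $A$ so large that $1+K/A<\min(e^\eta,z'/z)$. For
$L>1$, let $A_n$ be the event that $n$ is a leader, $V_n\in D^\eta$ and
$S_n^L>AZ_n$. Let $g_n$ be the indicator of
$\{Z_n>zZ_{(k+1)},\,V_n\in D^{2\eta}\}$.

Suppose that $A_n$ occurs and that $n/K\leq n'\leq(z')^{-\lambda}n$. Up to the
errors in Proposition \ref{move}, the move multiplies the size of life $n$ by
at least $z'$, and every other size by a factor in $[1,1+K/A]$. Hence
$g_{n'}(U^{n\to n'})=1$ for large $t$, and Lemma \ref{count} applies with
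$c=(z')^{-\lambda}-2/K$. We divide by $k$, pass to the limit along the
subsequence, and let $L\to\infty$ using Lemma \ref{companions}. This gives
\[
\P(R\geq z,\,V\in D^{3\eta})\geq\big((z')^{-\lambda}-2/K\big)\P(V\in D).
\]
Letting $K\to\infty$, $z'\downarrow z$ and $\eta\downarrow0$ proves
(\ref{lower}).

Adding (\ref{lower}) for $D$ and for its complement, and comparing with
(\ref{upper}), we see that (\ref{lower}) is an equality. So $R$ is independent
of $V$, and $R^{-\lambda}$ is uniform on $[0,1]$.

Now list the leaders in uniformly random order and divide their sizes by
$Z_{(k+1)}$. Every subsequential limit $(R_1,\dots,R_k)$ is exchangeable, and
we have shown that $R_1$ is independent of $(R_2,\dots,R_k)$. Hence the
variables $R_i^{-\lambda}$ are i.i.d.\ uniform. Their order statistics are
distributed as $(\Gamma_i/\Gamma_{k+1})_{i\leq k}$, which proves the theorem.
\end{proof}

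\section{A phase transition in the almost sure behavior}

In this section we assume that $\omega>0$ and that, for some $c_1,c_2,\rho>0$,
\begin{equation}\label{tail}
\mu((1-x,1))\sim c_1\exp(-c_2x^{-\rho})\quad\text{as }x\downarrow0 .
\end{equation}
These assumptions are compatible for all $\beta$, $\gamma$ and $\rho$, since
most of the mass of $\mu$ may be placed near $0$.

\begin{theorem}\label{second}
Almost surely,
\[
\limsup_{t\to\infty}\frac{Z_{(1)}(t)}{N(t)}=
\begin{cases}0&\text{if }\rho<1,\\ \omega&\text{if }\rho\geq1.\end{cases}
\]
\end{theorem}

The fitness of the largest family tends to $1$ by Lemma \ref{large}. So the
upper limit is always at most $\omega$, by Lemma \ref{DMMlemma}.

\subsection{Some results on the condensate}

We denote by $c$ and $C$ positive deterministic constants that may change from
line to line. Put $p=\rho/(1+\rho)$, so that $\rho\geq1$ means $p\geq1/2$.
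Write
\[
\eps_n=1-F_n=g(E_n),\qquad\text{where } g(x)=(c_2/x)^{1/\rho}.
\]
Then $\P(E_n>x)\sim c_1e^{-x}$ by (\ref{tail}).

\begin{lemma}\label{cells}
The following statements hold almost surely.
\begin{enumerate}
\item For every $\eta>0$ and all large $n$, we have
$\max(\xi_n,1)e^{E_n}\leq n(\log n)^{1+\eta}$.
\item For all large integers $h$, and all integers $l$ with
$C\leq l\leq h-2\log h$, the set
\[
\mathcal D(h,l)=\{i:\lfloor\log i\rfloor=h,\ \lfloor E_i\rfloor=l,\
\xi_i\geq1\}
\]
has at least $ce^{h-l}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\P(\max(\xi_n,1)e^{E_n}>x)\leq C/x$. The cardinality of
$\mathcal D(h,l)$ is binomial, with mean at least $ce^{h-l}\geq ch^2$. Both
claims now follow from the Borel--Cantelli lemma, using the Chernoff bound for
the second.
\end{proof}

The function $x\mapsto x+tg(x)$ attains its minimum at a point $k_t$
proportional to $t^p$, and the minimum equals $\chi t^p$ for a constant
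$\chi>0$. Define $\phi(t)=\E[e^{-\eps_1t}]$ and
$\psi(t)=\E[F_1e^{-\eps_1t}]$. Then $\int_0^\infty\psi=I-1$, and
\begin{equation}\label{phi}
\psi(t)\leq\phi(t)\leq C\sum_{l\geq1}e^{-l-tg(l)}\leq C(1+t)e^{-\chi t^p}.
\end{equation}
We shall work with
\[
y(t)=e^{-t}M(t)\qquad\text{and}\qquad Q(t)=e^{-t}\sum_{\tau_n\leq t/2}Z_n(t).
\]

\begin{lemma}\label{crude}
For every $0\leq\chi'<\chi$ we have
$\E\sum_n\exp(-\tau_n+\chi'\tau_n^p)<\infty$. Almost surely,
$\log y(t)\sim-\chi t^p$, and there is a deterministic constant $C_1>0$ such
that $Q(t)\geq\exp(-\chi t^p-C_1t^{p^2})$ for all large $t$.
\end{lemma}

\begin{proof}
For $a>0$, the function $f(s)=\exp(-s+\chi'((s+a)^p-a^p))$ is bounded and
satisfies $f(s+s')\leq f(s)f(s')$. By (\ref{phi}) and dominated convergence,
\[
\E\int f\,dH_1=\kappa\int_0^\infty e^sf(s)\psi(s)\,ds
\longrightarrow\kappa(I-1)\quad\text{as }a\to\infty .
\]
The limit is less than $1$ because $\omega>0$. Every family except the first is
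founded by an earlier one, so
\[
\sum_{n\leq j}f(\tau_n)\leq1+\sum_{n\leq j}f(\tau_n)\int f\,dH_n .
\]
Taking expectations with $a$ large gives the first claim. It implies
$y(t)\leq\exp(-(\chi-o(1))t^p)$.

Next let $l=\lceil k_t\rceil$, and pick
$n\in\mathcal D(\lceil l+3\log l\rceil,l)$. Then
$z_n(t)\geq\exp(t-\tau_n-tg(l))$, and Lemma \ref{large} gives, for large $t$,
\begin{equation}\label{Qlow}
Q(t)\geq\tfrac12\exp(-\tau_n-tg(l)).
\end{equation}
Since $\tau_n\sim l$ and $M\sim\theta N$, this proves
$\log y(t)\sim-\chi t^p$. As $y(\tau_n)=ne^{-\tau_n}$, we deduce that
$\tau_n=\log n+(\chi+o(1))(\log n)^p$. Inserting this in (\ref{Qlow}) yields
the last claim.
\end{proof}

We can now locate the condensate and sharpen Lemma \ref{birth}. For $B>1$, let
\[
\mathcal C(t)=\{n:\tau_n\leq Bt^p,\ t^p/B\leq E_n\leq Bt^p\}.
\]

\begin{proposition}\label{core}
If $B$ is large enough, then almost surely
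\begin{equation}\label{cond}
\sum_{n\in\mathcal C(t)}z_n(t)\sim\sum_{n\in\mathcal C(t)}Z_n(t)
\sim e^tQ(t)\sim\omega N(t).
\end{equation}
Moreover, for every $B'>1$ there are constants $c,C$ such that almost surely, as
$K\to\infty$ and uniformly in $K/B'\leq\log i\leq\log j\leq B'K$,
\begin{equation}\label{slope}
(1+cK^{p-1})\log\frac ji-o(1)\leq\tau_j-\tau_i
\leq(1+CK^{p-1})\log\frac ji+o(1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Families born before $t/2$.} On $\{\tau_n\leq t\}$ we have
\[
\E[e^{-t}Z_n(t)\mid\mathcal G_{n-1},F_n]=e^{-\tau_n}e^{-\eps_n(t-\tau_n)}.
\]
We use this and Lemma \ref{crude} to bound the expected contribution to $Q(t)$
of the families outside $\mathcal C(t)$. Those with $E_n<t^p/B$ contribute at
most $C\exp(-cB^{1/\rho}t^p)$. Those with $E_n>Bt^p$ contribute at most
$C\exp(-Bt^p)$. By (\ref{phi}), those with $\tau_n>Bt^p$ contribute at most
\[
Ct\max_{Bt^p\leq s\leq t/2}\exp\big(-\chi's^p-\chi(t-s)^p\big).
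\]
Choose $\chi'<\chi$ with $2^{-p}(\chi+\chi')>\chi$. By convexity the maximum is
attained at an endpoint. At $s=Bt^p$ the exponent is
$-\chi t^p-\chi'B^pt^{p^2}+O(t^{2p-1})$, and $2p-1<p^2$. For large $B$ and $t$,
the total is therefore at most $\exp(-\chi t^p-2C_1t^{p^2})$.

We apply Markov's inequality and the Borel--Cantelli lemma at integer times.
After doubling $B$, monotonicity of the $Z_n$ extends the resulting bound to
all times. By Lemma \ref{crude}, the families outside $\mathcal C(t)$ thus
contribute $o(Q(t))$ almost surely. Since $\mathcal C(t)$ has $e^{o(t)}$
elements, Lemma \ref{yule} then gives the first two relations in (\ref{cond}).

Let $t/2\leq s\leq t$. The families in $\mathcal C(s)\cup\mathcal C(t)$ are
born before $s/2$ and satisfy $ct^{p-1}\leq\eps_n\leq Ct^{p-1}$. We follow
those in $\mathcal C(s)$ forward to time $t$, and those in $\mathcal C(t)$
backward to time $s$. By Lemma \ref{yule}, this gives
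\begin{equation}\label{ratio}
(1-o(1))e^{-C(t-s)t^{p-1}}\leq\frac{Q(t)}{Q(s)}
\leq(1+o(1))e^{-c(t-s)t^{p-1}}.
\end{equation}

\emph{Families born after $t/2$.} As in Nerman \cite{Nerman}, we sum martingale
differences in the order of birth. The variables
\[
\big(e^{-t}Z_n(t)-e^{-\tau_n}\phi(t-\tau_n)\big)1_{\{t/2<\tau_n\leq t\}}
\]
are martingale differences for $(\mathcal G_n)$. Since
$\E[Y_1(s)^2]\leq2e^{2s}$, their sum has variance at most
$2e^{-t/2}\,\E\sum_ne^{-\tau_n}$. Almost surely, the sum is therefore at most
$e^{-t/8}$ for all large $t$ of the form $\sqrt j$ with $j\in\mathbb N$. Using
$e^s\phi(s)=1+\int_0^se^x\psi(x)\,dx$, we obtain for these $t$
\[
e^{-t}N(t)\leq Q(t)+y(t)+\int_0^{t/2}\psi(x)y(t-x)\,dx+e^{-t/8}.
\]
Fix a small $\delta>0$. The integral over $[\delta t,t/2]$ is $o(Q(t))$, by
(\ref{phi}), Lemma \ref{crude} and $\delta^p+(1-\delta)^p>1$. For
$x\leq\delta t$ we have $xt^{p-1}\leq\delta^{1-p}x^p$. So (\ref{phi}) and
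dominated convergence give
\[
\int_0^{\delta t}\psi(x)e^{Cxt^{p-1}}dx\longrightarrow I-1 .
\]
Put $f=y/(\theta Q)$, and recall that $y(t)\sim\theta e^{-t}N(t)$. By
(\ref{ratio}), we arrive at
\[
(1-\theta-o(1))f(t)\leq1+o(1)+\big(\theta(I-1)+o(1)\big)\sup_{[t/3,t]}f .
\]
This extends to all large $t$, because $f$ varies by a factor $1+o(1)$ on
$[\sqrt j,\sqrt{j+1}]$, by Lemma \ref{birth} and (\ref{ratio}). The function
$f$ is locally bounded, and $1-\theta-\theta(I-1)=\omega>0$. It follows first
that $f$ is bounded, and then that $\limsup f\leq1/\omega$.

On the other hand, the fitnesses in $\mathcal C(t)$ tend to $1$, so Lemma
\ref{DMMlemma} gives $\limsup e^tQ(t)/N(t)\leq\omega$. This completes the proof
of (\ref{cond}). In particular, (\ref{ratio}) holds with $y$ in place of $Q$.
Applying it a bounded number of times, and using $y(\tau_i)=ie^{-\tau_i}$ and
$\tau_i\sim\log i$, we get (\ref{slope}).
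\end{proof}

\subsection{Subcritical case $\rho<1$}

We shall compare the largest family with competitors from many different sets
$\mathcal D(h,l)$.

\begin{proof}[Proof of Theorem \ref{second} for $\rho<1$]
Let $n$ be a largest family at time $t$. By Lemma \ref{large} it is born before
$t/2$. If $n\notin\mathcal C(t)$, its share is $o(1)$ by (\ref{cond}). Suppose
then that $n\in\mathcal C(t)$. Put $K=\log n$ and $l_0=\lceil E_n\rceil$. By
Lemma \ref{cells}, both are of order $t^p$.

Consider integers $d$ and $j$ with $|d|\leq\sqrt K$ and
$6\log K\leq j\leq K^{1-p}$. The sets $\mathcal D(\lceil K\rceil+d+j,\,l_0+d)$
are disjoint. Fix $0<\eta<1/2-p$. By both parts of Lemma \ref{cells}, each of
these sets has at least
\[
ce^{j+K-E_n}\geq c\,\xi_ne^jK^{-1-\eta}
\]
elements. For such an element $i$,
\[
\log\frac{\xi_nz_i(t)}{z_n(t)}
\geq(\eps_n-\eps_i)(t-\tau_n)-F_i(\tau_i-\tau_n).
\]
We have $\eps_n-\eps_i\geq g(l_0)-g(l_0+d)$, and $tg''\leq C/K$ between $l_0$
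and $l_0+d$. So the first term on the right is at least $ad-C$, where
$a=|g'(l_0)|(t-\tau_n)$. Since $p<1/2$, we have $|d+j|\leq2K^{1-p}$. Hence
(\ref{slope}) and $\eps_i=o(K^{p-1})$ give $F_i(\tau_i-\tau_n)\leq d+j+C$.
Therefore
\[
z_i(t)\geq c\,e^{(a-1)d-j}\,z_n(t)/\xi_n .
\]
At least $\sqrt K$ values of $d$ satisfy $(a-1)d\geq0$. We sum over these $d$
and over all $j$, and use Lemma \ref{large} to replace $z$ by $Z$. This yields
\[
N(t)\geq cK^{1/2}K^{1-p}K^{-1-\eta}Z_n(t)=cK^{1/2-p-\eta}Z_n(t).
\]
The exponent is positive and $K\to\infty$, so the share tends to zero.
\end{proof}

\subsection{Critical and supercritical case $\rho\geq1$}

We now look for a family that is born unusually early for its fitness. We first
replace the birth times by a prediction made in advance, which makes the
competing families independent.

\begin{proof}[Proof of Theorem \ref{second} for $\rho\geq1$]
Let $K$ be large and put $w=K^{1-p}\leq\sqrt K$. We only consider times $t$ for
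which $k_t$ is an integer in $[K,2K]$. By Lemma \ref{cells} there is an integer
$B'\geq4$ with the following property. Almost surely, for large $K$, every
$i\in\mathcal C(t)$ satisfies
\begin{equation}\label{adm}
\log i\in J,\qquad E_i\in J,\qquad E_i\leq\log i+3\log K,
\end{equation}
where $J=[K/B',B'K]$. We take $K$ to be a multiple of $B'$. Note that
$g=o(1/w)$ on $J$.

\emph{Predicting the birth times.} Let $n_K=\lfloor e^{K/(5B')}\rfloor$ and
\[
T(x)=\inf\Big\{s:\frac\theta\omega\sum_{i\leq n_K}Z_i(s)\geq e^x\Big\}.
\]
This function is nondecreasing and $\mathcal G_{n_K}$-measurable. For large $K$
and $s\in[K/(2B'),2B'K]$, the first $n_K$ families include $\mathcal C(s)$ and
are born before $s/2$. By (\ref{cond}), their total size is equivalent to
$\omega M(s)/\theta$. So Lemma \ref{birth} gives
$T(x)=\tau_{\lceil e^x\rceil}+o(1)$ almost surely, uniformly on $J$. In
particular,
\[
\hat z_i(t):=\xi_ie^{F_i(t-T(\log i))}\sim z_i(t)
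\quad\text{uniformly in }\log i\in J .
\]
Let $\Omega_K\in\mathcal G_{n_K}$ be the event that, for all $x\leq x'$ in $J$,
we have $T(x)\leq2x$ and
\begin{equation}\label{Tslope}
(1+c/w)(x'-x)-1\leq T(x')-T(x)\leq(1+C/w)(x'-x)+1 .
\end{equation}
By (\ref{slope}), $\Omega_K$ occurs for all large $K$ almost surely. Until the
last step, we work on $\Omega_K$ and conditionally on $\mathcal G_{n_K}$.

\emph{The mass of the competitors.} For integers $l\in J$, put
\[
\Phi_t(l)=(1-g(l))(t-T(l)),\qquad W_t=\sum_{l\in J\cap\mathbb Z}e^{\Phi_t(l)}.
\]
Let $X_t$ be the sum of $\hat z_i(t)$ over all $i$ satisfying (\ref{adm}). Note
that $t|g'|\leq C$ on $J$. So the terms with $\lfloor\log i\rfloor=h$ and
$\lfloor E_i\rfloor=l$ have total expectation at most
\[
Ce^{\Phi_t(l)}\exp\big(h-l-(1-g(l))(T(h)-T(l))\big).
\]
By (\ref{Tslope}), the last factor is at most $Ce^{-c(h-l)/w}$ for $h\geq l$,
and at most $C$ for $l-4\log K\leq h<l$. Smaller values of $h$ are excluded by
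(\ref{adm}). Summing over $h$ and $l$, we find a constant $C_2$ with
\begin{equation}\label{mass}
\E[X_t\mid\mathcal G_{n_K}]\leq C_2wW_t .
\end{equation}

\emph{Localizing $W_t$.} Write $\Phi_t(l)=t-(l+tg(l))-R(l)$, where
$R(l)=T(l)-l-g(l)T(l)$. On $\Omega_K$ we have
$|R(l)-R(l')|\leq C+C|l-l'|/w$. The function $x+tg(x)$ is minimal at $k_t$, and
its second derivative is of order $1/K$ on $J$. As $w\leq\sqrt K$, the terms
with $|l-k_t|\leq w$ show that $W_t\geq cwe^{\Phi_t(k_t)}$. For
$|l-k_t|\geq DK/w$ we have
\[
\Phi_t(l)-\Phi_t(k_t)\leq C-(cD-C)|l-k_t|/w .
\]
Hence, for a large constant $D$, at least half of $W_t$ comes from the window
$|l-k_t|<DK/w$. We can select at least $w/(4D)$ times $t$ whose windows are
disjoint. For $l$ in one of these windows, let $t(l)$ be the corresponding
time.

\emph{Finding a winner.} Fix $A>1$. The constants below do not depend on $A$.
For $l$ in a selected window, define $j_l>0$ by
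\[
e^{\Phi_t(l)+j_l}=AwW_t,\qquad t=t(l).
\]
Each window contributes at least $1/(2Aw)$ to $\sum_le^{-j_l}$. So this sum is
at least $c/A$. For large $K$, this remains true after discarding all $l$ with
$j_l>2\log K$. For each remaining $l$, and each $n$ with
$l-j_l-1<\log n\leq l-j_l$, consider the event
\[
G_{n,l}=\{\lfloor E_n\rfloor=l,\ \xi_n\geq1\}.
\]
The sum $\nu$ of the probabilities of all these events is at least
$c\sum_le^{-j_l}\geq c/A$. On $G_{n,l}$, we have $\hat z_n(t)\geq cAwW_t$ at
$t=t(l)$, by (\ref{Tslope}).

Let $G_{n,l}'$ be the event that $G_{n,l}$ occurs and that, at $t=t(l)$, the
terms $i\neq n$ of $X_t$ sum to at most $2C_2wW_t$. By independence,
(\ref{mass}) and Markov's inequality, $G_{n,l}'$ has at least half the
probability of $G_{n,l}$. The events $G_{n,l}$ are disjoint for a given $n$, and
independent for different $n$. So the number of events $G_{n,l}'$ that occur
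has mean at least $\nu/2$ and second moment at most $\nu+\nu^2$. By the
Cauchy--Schwarz inequality, for large $K$,
\[
\P\Big(\bigcup_{n,l}G_{n,l}'\Bigm|\mathcal G_{n_K}\Big)
\geq\frac{\nu}{4(1+\nu)}\geq\frac cA\qquad\text{on }\Omega_K .
\]

\emph{Conclusion.} This union is determined by the first $e^{B'K}$ lives. Let
$K$ run through a sequence so sparse that $e^{B'K}\leq n_{K'}$ for consecutive
terms $K<K'$. By L\'evy's conditional Borel--Cantelli lemma, the union occurs
for infinitely many $K$ almost surely. When $G_{n,l}'$ occurs, (\ref{cond}) and
(\ref{adm}) give, at $t=t(l)$,
\[
\omega N(t)\leq(1+o(1))\big(\hat z_n(t)+2C_2wW_t\big)
\leq(1+o(1))(1+C/A)Z_n(t).
\]
Thus $\limsup Z_{(1)}(t)/N(t)\geq\omega/(1+C/A)$ almost surely, and we let
$A\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} G. Bianconi and A.-L. Barab\'asi. Bose--Einstein condensation in
complex networks. \textit{Phys. Rev. Lett.}, 86:5632--5635, 2001.

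\bibitem{BCDR} C. Borgs, J. Chayes, C. Daskalakis and S. Roch. First to market
is not everything: an analysis of preferential attachment with fitness. In
\textit{Proc. 39th ACM Symposium on Theory of Computing}, 135--144, 2007.

\bibitem{Businger} S. Businger. The shark random swim (L\'evy flight with
memory). \textit{J. Stat. Phys.}, 172:701--717, 2018. arXiv:1710.05671.

\bibitem{DMM} S. Dereich, C. Mailler and P. M\"orters. Nonextensive
condensation in reinforced branching processes. \textit{Ann. Appl. Probab.},
27:2539--2568, 2017. arXiv:1601.08128.

\bibitem{DO} S. Dereich and M. Ortgiese. Robust analysis of preferential
attachment models with fitness. \textit{Combin. Probab. Comput.}, 23:386--411,
2014.

\bibitem{FJ} N. Freeman and J. Jordan. Extensive condensation in a model of
preferential attachment with fitnesses. arXiv:1812.06946.

\bibitem{Kendall} D. G. Kendall. Branching processes since 1873.
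\textit{J. London Math. Soc.}, 41:385--406, 1966.

\bibitem{Kursten} R. K\"ursten. Random recursive trees and the elephant random
walk. \textit{Phys. Rev. E}, 93:032111, 2016.

\bibitem{LP} G. Last and M. Penrose. \textit{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem{MMS} C. Mailler, P. M\"orters and A. Senkevich. Competing growth
processes with random growth rates and random birth times. \textit{Stochastic
Process. Appl.}, 135:183--226, 2021. arXiv:1909.07690.

\bibitem{Nerman} O. Nerman. On the convergence of supercritical general (C-M-J)
branching processes. \textit{Z. Wahrsch. Verw. Gebiete}, 57:365--395, 1981.

\end{thebibliography}

\end{document}
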